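# Self-joinings of an action and of its subgroups: sharp height bounds and the failure of joining primeness

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All actions preserve a standard probability space, and $G$ is a locally compact second countable group. Factors are identified with invariant σ-algebras.

For a factor $A$ of an ergodic system $U$, let $\mathcal K(A)$ be the largest isometric extension of $A$ in $U$. Put $\mathcal K_0(A)=A$ and $\mathcal K_{\alpha+1}(A)=\mathcal K(\mathcal K_\alpha(A))$, and take joins at limit ordinals. The height $\operatorname{ht}(U|A)$ is the least $\alpha$ with $\mathcal K_\alpha(A)=U$, or $\infty$ if there is none.

For an ergodic $G$-system $(X,\mu)$ define the **joining height**
$$h_G(X)=\sup\{\operatorname{ht}((X\times X,\lambda)\,|\,X_1):\ \lambda\ne\mu\otimes\mu\text{ an ergodic self-joining}\},$$
where $X_1,X_2$ are the coordinate factors. Thus $X$ is

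- 2-fold simple if and only if $h=0$;
- 2-fold quasi-simple (2-QS) if and only if $h\le1$;
- 2-fold distally simple (2-DS) if and only if $h\neq\infty$.

The system $X$ has the *joining primeness* property (JP) [LPR] if, in every ergodic joining of $X$ with a product of two weakly mixing systems, one of the two is independent of the rest of the joining.

### Previous results

Del Junco and Rudolph [JR1] proved that simplicity passes from a weakly mixing flow $\mathcal T=(T_t)$ to its time-$t$ maps. The main theorem of Kułaga-Przymus [KP, Theorem 1.1] states that, for 2-DS and for 2-QS, the following are equivalent:

(i) $\mathcal T$ has the property;

(ii) every ergodic $T_t$ has it;

(iii) some ergodic $T_t$ has it.

She also proved that two rationally independent 2-fold simple times make a weakly mixing flow 2-fold simple [KP, Lemma 3.3], and that JP passes from an ergodic $T_t$ to $\mathcal T$ [KP, Proposition 3.5]. She asked whether JP passes from a weakly mixing flow to its time-$t$ maps [KP, Question 1]. I know of no later improvement of these results.

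### New results

**Theorem A.** Let $H<G$ be a closed subgroup such that $G/H$ has an invariant probability measure. Let $X$ be a $G$-system on which $H$ is ergodic.

1. We have $h_G(X)\le 1+h_H(X)$ and $h_H(X)\le 1+h_G(X)$. In particular, $X$ is 2-DS for $G$ if and only if it is 2-DS for $H$.
2. If $H$ is normal, then $h_H(X)\le h_G(X)$.
3. If $H'$ is another such subgroup and $X\times G/H\times G/H'$ is ergodic, then $h_G(X)\le\max\{h_H(X),h_{H'}(X)\}$.

Part 1 needs no normality, cocompactness or amenability, so it covers all lattices. Sums are ordinal sums, so the two heights are equal if either is infinite.

**Corollary B.** If $T_t$ is ergodic, then $h(T_t)\le h(\mathcal T)\le1+h(T_t)$. For an ergodic flow, $h(T_t)=h(\mathcal T)$ for all but countably many $t$. For a weakly mixing flow,
$$h(\mathcal T)=\max\{h(T_s),h(T_t)\}\qquad\text{whenever }s/t\notin\mathbb Q .$$

**Theorem C.** For every integer $n\ge0$ there is a weakly mixing flow with $h(T_1)=n$ and $h(\mathcal T)=n+1$.

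For $n=1$ this is a flow that is not 2-QS although $T_1$ is. So **the implication (iii)⇒(i) of [KP, Theorem 1.1] is false for 2-QS**. Corollary B proves the whole 2-DS statement and (i)⇔(ii) for 2-QS, and gives the sharp replacement for the false implication. Remark 3.2 locates the error.

Finally, the question in [KP] has a negative answer.

**Theorem D.** Let $\mathcal R$ be a nontrivial mixing flow whose nonzero time maps are JP. Then $\mathcal R$ has a weakly mixing JP extension $\mathcal T$ such that, for $t\ne0$, the map $T_t$ is JP if and only if $t$ is irrational.

One can take for $\mathcal R$ a horocycle flow with minimal self-joinings [Ra]. Its nonzero time maps are simple [JR1], hence JP [LPR, Proposition 3].

## 2. Proof of Theorem A

We use the following parts of Furstenberg–Zimmer theory [Fu, Zi].

**(T1)** $L^2(\mathcal K(A))$ is the closed union of the directed family of invariant finite-rank $A$-modules. Each such module has a bounded basis that is orthonormal over $A$. In particular, $\mathcal K$ is monotone.

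**(T2)** Let $A,B$ be ergodic extensions of $V$, with maximal isometric subextensions $A_1,B_1$. Every invariant function on $A\times_VB$ is $A_1\vee B_1$-measurable.

Together they give:

**(T3)** $L^2(\mathcal K(A))$ is the closed span of the ranges of the fibrewise integral operators with bounded invariant kernels on $U\times_AU$.

Write $\mathbb E_A$ for conditional expectation. Write $A\perp_VB$ if $V\subset A\cap B$ and $\mathbb E_A\mathbb E_B=\mathbb E_V$. The next lemma is a variant of [Fu, Theorem 7.4]. Its part (b) is folklore; see [IT, Appendix A].

**Lemma 2.1.** Let $A,B,V$ be factors of an ergodic system $U$.

(a) If $A\perp_VB$, then $\mathcal K_\alpha(A)\perp_{\mathcal K_\alpha(V)}\mathcal K_\alpha(B)$ for every $\alpha$. Hence $\mathcal K_\alpha(A)\cap\mathcal K_\alpha(B)=\mathcal K_\alpha(V)$.

(b) If $V\subset B$, then $\operatorname{ht}(B|V)\le\alpha$ if and only if $B\subset\mathcal K_\alpha(V)$.

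*Proof.* (a) By induction and martingale convergence, it suffices to treat $\alpha=1$. Let $P$ and $P'$ be the projections onto an invariant finite-rank $A$-module and $B$-module, with bases $(f_i)$ and $(g_j)$. Put $M_{ij}(a,b)=\mathbb E_{A\vee B}(\bar f_ig_j)$.

Since $A\perp_VB$, the operator $PP'$ is the integral operator over $V$ with kernel
$$\sum_{i,j}f_i(u)\,M_{ij}(a(u),b(u'))\,\overline{g_j(u')},\qquad (u,u')\in U\times_VU .$$
This kernel is bounded. It is invariant because $PP'$ commutes with $G$. By (T3), $PP'$ has range in $L^2(\mathcal K(V))$. By (T1), so does $\mathbb E_{\mathcal K(A)}\mathbb E_{\mathcal K(B)}$, which therefore equals $\mathbb E_{\mathcal K(V)}$.

(b) Let $B_\alpha\subset U_\alpha$ be the towers over $V$ computed in $B$ and in $U$. It suffices to prove $\mathbb E_B\mathbb E_{U_\alpha}=\mathbb E_{B_\alpha}$. This holds at $0$ and passes to limits. If it holds at $\alpha$, then (a) gives
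$$\mathbb E_B\mathbb E_{U_{\alpha+1}}=\mathbb E_B\mathbb E_{\mathcal K(B)}\mathbb E_{\mathcal K(U_\alpha)}=\mathbb E_B\mathbb E_{\mathcal K(B_\alpha)}.$$
This equals $\mathbb E_{B_{\alpha+1}}$, because $\mathbb E_B$ maps invariant finite-rank $B_\alpha$-modules into such modules. ∎

**Lemma 2.2.** Let $A,B$ be ergodic extensions of $V$. For almost every ergodic component of $A\times_VB$, and in every ergodic extension of that component,
$$\mathcal K_\alpha(A)\cap\mathcal K_\alpha(B)\subset\mathcal K_{1+\alpha}(V).$$

*Proof.* Put $V'=A_1\vee B_1$. In $A\times_VB$ we have $A\vee V'\perp_{V'}B\vee V'$. By (T2), this persists in almost every component. There $V'\subset\mathcal K(V)$, so Lemma 2.1(a) gives the claim. ∎

**Induced actions.** Put $D=G/H$. An $H$-system $U$ induces a $G$-system $\operatorname{Ind}U$ on $D\times U$. Its invariant functions are the $H$-invariant functions of $U$. Induction commutes with relative products, so (T3) gives $\mathcal K(\operatorname{Ind}A)=\operatorname{Ind}\mathcal K(A)$. Hence induction preserves heights.

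The map $\lambda\mapsto\hat\lambda=\int_D g\lambda\otimes\delta_{gH}\,d(gH)$ is a bijection from the $H$-invariant probability measures on $X^2$ to the $G$-invariant ones on $X^2\times D$. The system $(X^2\times D,\hat\lambda)$ is $\operatorname{Ind}(X^2,\lambda)$. Thus, for an ergodic $H$-self-joining $\lambda$,
$$\operatorname{ht}_H(\lambda|X_1)=\operatorname{ht}_G(\hat\lambda\,|\,X_1\vee D).\tag{1}$$
Also, $X\times D=\operatorname{Ind}X$ is ergodic.

**Upper bounds for $h_G$.** Let $U_0$ be a non-product ergodic $G$-self-joining. Let $D'=G/H'$, where $H'=H$ for part 1. Put $\alpha=\max\{h_H,h_{H'}\}$; we may assume $\alpha\ne\infty$.

Work in a typical ergodic component of $U_0\times D\times D'$. Its marginals on $X_i\times D$ are product measures, since those are ergodic. So its marginal on $X^2\times D$ is $\hat\lambda$ for an ergodic $H$-self-joining $\lambda$. This $\lambda$ is not the product, because $U_0$ is not. The same applies to $D'$. By (1) and Lemma 2.1(b),
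$$X_2\subset\mathcal K_\alpha(X_1\vee D)\cap\mathcal K_\alpha(X_1\vee D').$$
Lemma 2.2 gives $X_2\subset\mathcal K_{1+\alpha}(X_1)$, so $h_G\le1+h_H$.

Under the hypothesis of part 3, the marginal on $X_1\times D\times D'$ is the product. Then Lemma 2.1(a) gives $X_2\subset\mathcal K_\alpha(X_1)$, which proves part 3.

**Upper bounds for $h_H$.** Let $\alpha=h_G\neq\infty$, and let $\lambda$ be a non-product ergodic $H$-self-joining. Put $A=(X^2\times D,\hat\lambda)$ and $V=X_1\vee D$. Some mean-zero $f\in L^2(X_2)$ has $\mathbb E_Vf\ne0$. In the relative square $A\times_VA'$,
$$\int f(x_2)\overline{f(x_2')}=\|\mathbb E_Vf\|^2>0.$$
So for a set of ergodic components of positive measure, $X_2\vee X_2'$ is a non-product self-joining. In such a component, $X_2\subset A\cap\mathcal K_\alpha(A')$. Lemma 2.2 gives $A\subset\mathcal K_{1+\alpha}(V)$, and (1) gives $h_H\le1+\alpha$. (This step quantifies a result of del Junco and Lemańczyk quoted in [LPR, §1].)

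Now let $H$ be normal. Suppose that $\int g\lambda\,d(gH)=\mu\otimes\mu$. Then $\mu\otimes\mu$ is $G$-ergodic, so $X$ is weakly mixing and $X^2\times D$ is ergodic. Hence $\mu\otimes\mu$ is $H$-ergodic. All the $g\lambda$ are $H$-invariant, so $\lambda=\mu\otimes\mu$, a contradiction. Therefore $X_1\vee X_2$ is non-product in $A$, and $X_2\subset\mathcal K_\alpha(X_1)\subset\mathcal K_\alpha(V)$. This proves part 2. ∎

**Proof of Corollary B.** Take $G=\mathbb R$, $H=s\mathbb Z$ and $H'=t\mathbb Z$. If $T_s$ is ergodic, then $X\times\mathbb R/s\mathbb Z$ is ergodic and has countably many eigenvalues. So parts 2 and 3 give the maximum formula for all but countably many $t$. If some ergodic $T_s$ has $h(T_s)<h(\mathcal T)$, it follows that $h(T_t)=h(\mathcal T)$ for all those $t$. For a weakly mixing flow, part 3 applies whenever $s/t\notin\mathbb Q$. ∎

## 3. Proof of Theorem C

Call a finite-order self-joining of a flow *separated* if its coordinates lie almost surely on pairwise distinct orbits. It need not be ergodic.

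**Lemma 3.1.** Let $(Z,R_t)$ be a free ergodic flow with finitely many separated self-joinings $\rho$. There is a circle extension $Z\times\mathbb T$ such that, for each $\rho$, of order $m$ say, every invariant function of $\rho\otimes\mathrm{Leb}^{\otimes m}$ depends only on $Z^m$.

*Proof.* Represent $Z$ as a special flow with base $Z_0$ and roof bounded away from zero. For $\varphi\in L^0(Z_0,\mathbb T)$, let $\varphi_t(z)$ be the product of the values of $\varphi$ at the crossings of $Z_0$ during $(0,t]$.

Fix $\rho$, $k\in\mathbb Z^m\setminus\{0\}$, a function $f$ on $Z^m$ with $|f|\le1$, and $\varepsilon>0$. The set of $\varphi$ satisfying
$$\Big\|\frac1N\int_0^Nf(R_t\mathbf z)\prod_i\varphi_t(z_i)^{k_i}\,dt\Big\|^2_{L^2(\rho)}<\varepsilon\quad\text{for some }N\tag{2}$$
is open. We show that it is dense.

Take $B\subset Z_0$ of small positive measure, and refining finite partitions of $B$ that separate points. Multiply $\varphi$ by independent uniform elements of $\mathbb T$ on the atoms of one of these partitions. Expand the left side of (2) as an integral over $(s,t,\mathbf z)$ and take expectations.

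Fix $i$ with $k_i\ne0$. The crossing points of the $m$ orbit segments between times $s$ and $t$ are all distinct. So if the $i$-th segment meets $B$, the expected integrand vanishes once the partition is fine enough. As the partition is refined, the upper limit of the expectation is therefore at most
$$N^{-2}\int_0^N\!\!\int_0^N\Pr(\text{a segment of length }|t-s|\text{ misses }B)\,ds\,dt .$$
This tends to $0$ as $N\to\infty$, by ergodicity. Density follows.

By Baire's theorem, some $\varphi$ satisfies (2) for all $\rho,k,\varepsilon$ and a countable total set of functions $f$. Then all nonzero Fourier modes in $\mathbb T^m$ are orthogonal to the invariant functions. ∎

**The base.** We start from the flow in [KP, Proposition 4.14]. Take a weakly mixing flow $(Z_*,R^*_t)$ with minimal self-joinings, and a weakly mixing $SU(2)$-extension of it with cocycle $c$. On $Z^0=Z_*\times SU(2)$ consider the flow
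$$(z,k)\mapsto(R^*_tz,\;c_t(z)\,k\,d_t),\qquad d_t=\operatorname{diag}(e^{2\pi it},e^{-2\pi it}).$$
Its time-one map is that of the group extension, so it is weakly mixing and 2-fold simple [JR1].

We shall choose successive circle extensions $Z^{j}=Z^{j-1}\times\mathbb T$ and put $X=Z^n$.

**The joining.** Let $\gamma=\left(\begin{smallmatrix}0&-\bar w\\ w&0\end{smallmatrix}\right)$, with $w$ uniform on the unit circle and independent of $(z,k)$. Let $\lambda$ be the measure on $X\times X$ under which the $Z^0$-coordinates are $(z,k)$ and $(z,k\gamma)$, and all $2n$ circle coordinates are uniform and independent of each other and of $(z,k,w)$.

The flow sends $\gamma$ to $d_t^{-1}\gamma d_t$, that is, $w$ to $e^{4\pi it}w$. So $\lambda$ is a non-product self-joining for any choice of the extensions. It has the strictly increasing factors
$$V_0=X_1,\qquad V_j=X_1\vee Z_2^{j-1}\quad(1\le j\le n+1).$$

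For $0\le j<n$, let $\rho_j$ be the relative square of $\lambda$ over $V_j$, viewed as a threefold self-joining. Under $\rho_j$, the three $Z^j$-coordinates are almost surely distinct and lie over the same point of the free flow $Z_*$. So the projection of $\rho_j$ to $(Z^i)^3$ is separated for every $i\ge j$. The circle coordinates of index greater than $j$ are uniform and independent of everything else.

Choose $Z^{i+1}$ by Lemma 3.1, applied to the product joining on $(Z^i)^2$ and to the projections of $\rho_0,\dots,\rho_i$. Then $X$ is weakly mixing, and the invariant functions of $\rho_j$ depend only on $(Z^j)^3$.

**The flow has height at least $n+1$.** The invariant functions of $\lambda$ depend only on $(z,k,w)$, because $\lambda$ is a marginal of $\rho_0$ when $n\geq1$. The product of $Z^0$ with a circle flow is ergodic, so $\lambda$ is ergodic. By (T3), $\mathcal K(V_j)\subset V_{j+1}$ for $j<n$. Hence $\mathcal K_n(X_1)\subset V_n\ne V_{n+1}$, and $h(\mathcal T)\ge n+1$.

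**The time-one map has height at most $n$.** An ergodic self-joining of $T_1$ projects on $Z^0\times Z^0$ to the product measure or to a graph. In the first case it is the product measure, by Furstenberg's relative unique ergodicity of ergodic group extensions, applied $n$ times. In the second case, $X_2\subset\mathcal K_n(Z_2^0)\subset\mathcal K_n(X_1)$.

So $h(T_1)\le n$. By Corollary B, both bounds are equalities. ∎

**Remark 3.2.** Proposition 3.16 of [KP] asserts that an extension of flows is isometric if an ergodic component of its time-one map is an isometric extension. The step "hence $t_i=0$" in its proof fails when the time-one map is ergodic on the base but not on the extension. For example, the suspension of $(x,\theta)\mapsto(x+\alpha,\theta+x)$, with $\alpha$ irrational, is not isometric over the circle flow of speed $\alpha$, since it does not have discrete spectrum.

## 4. Proof of Theorem D

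We construct a Rokhlin extension of $\mathcal R$ whose fibre couplings can be driven by a certain weakly mixing automorphism, but by no weakly mixing flow.

Austin and Lemańczyk [AL] showed that JP lifts to Rokhlin extensions when the cocycle is ergodic and has countable $L^\infty$-spectrum. The idea of going outside that class to create joinings is due to Lemańczyk and Parreau [LP].

### 4.1. A rigid automorphism disjoint from ergodic time-one maps

**Lemma 4.1.** There is a rigid weakly mixing automorphism $(Y,\nu,S)$ with the following property. If $(W_t)$ is a flow with $W_1$ ergodic, then every ergodic finite-order self-joining of $S$ is disjoint from $W_1$.

*Proof.* Del Junco and Rudolph [JR2] constructed a weakly mixing, rank-one, rigid, simple, prime map $S$. Its pairwise independent self-joinings are products; this also follows from [Ho], since rigid maps have singular spectrum. So its ergodic finite-order self-joinings are isomorphic to Cartesian powers of $S$.

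By King's theorem [Ki], the centralizer $C$ of $S$ is the closure of $\{S^n\}$. It is a non-discrete abelian Polish group. Every topological generator of $C$ is rigid and has the same self-joinings and factors as $S$.

*Some generator does not embed in a flow.* Suppose they all do. Then $C$ is connected, since it has a dense one-parameter subgroup. The closed finite-index subgroups $\overline{\langle S^n\rangle}$, $n\neq0$, therefore equal $C$. So the generators form a dense $G_\delta$ set.

Consider evaluation at $1$, a continuous homomorphism $\operatorname{Hom}(\mathbb R,C)\to C$ of Polish groups. Its image is a comeagre subgroup, so it is onto. It is injective, because by primeness $C$ has no nontrivial element of finite order. By the open mapping theorem it is a homeomorphism.

Let $(S_t)$ be the flow through $S$, and let $S^{q_k}\to I$ with $q_k\to\infty$. Then $S_{q_kt}\to I$ uniformly for $t\in[0,1]$. This fails at $t=1/q_k$.

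Replace $S$ by a generator that does not embed.

*$S$ is disjoint from $W_1$.* We perturb by small times, in the spirit of Ryzhikov's arguments for flows (see [RT]). Suppose that $\lambda$ is a non-product ergodic joining of $W_1$ and $S$. Put $\lambda_t=(W_t\times I)\lambda$. Choose a mean-zero $f\in L^2(Y)$ with $F=\mathbb E_\lambda(f|W)\ne0$.

In the relative product of $\lambda$ and $\lambda_t$ over $W$, the integral of $f(y)\overline{f(y')}$ is $\langle F,F\circ W_{-t}\rangle$. This is nonzero for small $t$. So some ergodic component, with marginals $\lambda$ and $\lambda_t$, satisfies $y'=ky$ for some $k\in C$. Hence $\lambda_t=(I\times k)\lambda$.

It follows that the closed subgroup
$$\{(t,k)\in\mathbb R\times C:(W_t\times k)\lambda=\lambda\}$$
projects onto $\mathbb R$. If $(0,k)$ belongs to it, then $k$ fixes every function $\mathbb E_\lambda(u|Y)$ with $u\in L^2(W)$. Some of these are nonconstant, so $k=I$ by primeness. The subgroup is therefore the graph of a continuous homomorphism $\mathbb R\to C$. It contains $(1,S)$, so $S$ embeds, a contradiction.

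*Cartesian powers.* In a joining of $W_1$ with $S^{\times n}$, the three systems $(W,Y_1,\dots,Y_{n-2})$, $Y_{n-1}$ and $Y_n$ are pairwise independent, by induction on $n$. They are then independent by Ryzhikov's lemma [LPR, Lemma 1]: a pairwise independent joining of three systems is the product if one of them has only product pairwise independent self-joinings. ∎

Let $(\tilde S_t)$ be the unit suspension of $S$ on $(\tilde Y,\tilde\nu)$, where $\tilde Y=Y\times[0,1)$. Let $P$ be the closure of $\{\tilde S_t\}$ in $\operatorname{Aut}(\tilde Y,\tilde\nu)$. This is an abelian Polish group; fix a complete invariant metric $d$ on it. Fix integers $q_k\to\infty$ with $\tilde S_{q_k}\to I$.

For $s\in\mathbb Q$ and $\varepsilon>0$, consider the set of $\alpha>0$ such that $d(\tilde S_{n\alpha},\tilde S_s)<\varepsilon$ for some $n\geq 1$. It is open. It is dense, since it contains all $(s+q_k)/n$ with $k$ large. So some $\tau=\tilde S_\alpha$ generates a dense subgroup of $P$, and in particular is ergodic.

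By the Jewett–Krieger theorem, we identify $(\tilde Y,\tilde\nu,\tau)$ with a uniquely ergodic homeomorphism $\tau$ of a Cantor set $E$.

### 4.2. The fibre

Write $M_+(\cdot)$ for the space of finite positive measures.

**Proposition 4.2.** There is a countable amenable group $L=L_0\rtimes_\sigma\mathbb Z$, with $L_0$ perfect, acting by automorphisms on a compact metrizable abelian group $\Omega$ with Haar measure $m$, as follows. Let $L$ act on $E$ through $\pi:L\to P$, where $\pi(L_0)=\{I\}$ and $\pi(\sigma)=\tau$. Let $\mathcal J$ be the set of $L_0$-invariant couplings of $m$ with itself. Then:

(a) $m$ is $L_0$-ergodic;

(b) there is a continuous equivariant injection $E\to\mathcal J$, $p\mapsto\eta_p$;

(c) countably many equivariant Borel maps $\mathcal J\to M_+(E^n)$, with varying $n\ge0$, separate the points of $\mathcal J$.

*Proof.* **The group.** Let $\mathcal D$ be the group of locally constant functions $E\to\mathbb Q$. Give it the positive cone consisting of $0$ and the strictly positive functions, and the unit $1$. It is countable and unperforated, and has Riesz interpolation. By [EHS] it is the dimension group of a Bratteli diagram.

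Let $K$ be the path space of the diagram. Let $\Gamma$ be the locally finite group that permutes initial segments with a common endpoint. Each clopen set $a\subset K$ has a class $[a]\in\mathcal D$. We use the following standard facts; the last is the Elliott–Krieger lifting theorem [Kr].

- The class is additive, $[K]=1$, and $[a]>0$ for $a\neq\emptyset$.
- If $0<f<[a]$, then $f=[b]$ for some clopen $b\subset a$.
- We have $[a]=[b]$ if and only if $b\in\Gamma a$.
- Every unital order automorphism of $\mathcal D$ is induced by a homeomorphism of $K$ that normalizes $\Gamma$.

Choose such a homeomorphism $\sigma$ with $[\sigma a]=[a]\circ\tau^{-1}$. Since $\mathcal D$ is divisible, we can telescope the diagram so that all edge multiplicities are multiples of $6$. Each element of $\Gamma$ then lies in a product of alternating groups of degree at least $6$, so $\Gamma$ is perfect.

Let $\mathsf V=\bigoplus_{j\ge1}\mathbb F_2e_j$ and $GL=\bigcup_nGL_n(\mathbb F_2)$, both discrete. Put
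$$M=C(K,\mathsf V),\qquad \Omega=\widehat M,\qquad L_0=C(K,GL)\rtimes\Gamma,\qquad L=L_0\rtimes_\sigma\mathbb Z .$$
The group $C(K,GL)$ is locally finite and perfect. So $L_0$ is perfect and $L$ is amenable. The group $L$ acts on $M$, hence on $\Omega$. We regard elements of $M$ as characters of $\Omega$.

For $\chi\in M$, put $\zeta(\chi)=[\{x:\chi(x)=0\}]$. The range of $\zeta$ is $\{0,1\}\cup\{f\in\mathcal D:0<f<1\}$. Its level sets are exactly the $L_0$-orbits. All nonzero orbits are infinite, which proves (a).

**Proof of (b).** For $x\in K$, the function $\chi\mapsto1_{\{\chi(x)=0\}}$ is the indicator of a subgroup, so it is positive definite. Integrate it in $x$ against the probability measure $a\mapsto[a](p)$. This gives a probability measure $\rho_p$ on $\Omega$ with
$$\hat\rho_p(\chi)=\zeta(\chi)(p).$$
Let $\eta_p$ be the law of $(\omega,\omega+\xi)$, where $(\omega,\xi)$ has law $m\otimes\rho_p$. The displayed formula gives continuity, injectivity and equivariance.

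**Proof of (c).** Let $\eta\in\mathcal J$ and $\chi\ne\chi'$. On some nonempty clopen set, $\chi$ and $\chi'$ take constant values $v\ne v'$. By symmetry assume $v'\ne0$. The stabilizer of $v$ in $GL$ moves $v'$ to infinitely many vectors. So $\hat\eta(\chi,\chi')=\hat\eta(\chi,\chi'_j)$ for infinitely many distinct $\chi'_j$. Bessel's inequality gives $\hat\eta(\chi,\chi')=0$.

Thus $\eta$ is determined by the law of $\omega+\omega'$, which is an $L_0$-invariant measure on $\Omega$.

Let $\rho$ be an ergodic $L_0$-invariant measure on $\Omega$, and write $\hat\rho(\chi)=\Psi(\zeta(\chi))$. We determine $\Psi$ by the multiplicativity method familiar from characters of infinite symmetric groups and full groups (compare [DM]).

*$\Psi$ is nonnegative.* For a clopen set $b$, put $\chi_i=e_i1_{K\setminus b}$. The sum of the functions $\chi_1,\dots,\chi_N$ has squared norm $N+N(N-1)\Psi([b])$ in $L^2(\rho)$. Let $N\to\infty$.

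*$\Psi$ is multiplicative.* Fix $f$ in the range of $\zeta$, and refining clopen partitions $\mathcal P_j$ that generate the topology of $K$. Choose clopen sets $b_j$ with $[a\cap b_j]=f[a]$ for all $a\in\mathcal P_j$. Put $\chi_j=e_j1_{K\setminus b_j}$.

For every $\chi$ and all large $j$, we have $\zeta(\chi+\chi_j)=\zeta(\chi)f$. So $\chi_j$ converges weakly in $L^2(\rho)$ to a function $u$ with
$$\int\chi u\,d\rho=\Psi(\zeta(\chi)f)\qquad(\chi\in M).$$
This formula shows that $u$ is $L_0$-invariant. So $u$ is the constant $\Psi(f)$, which proves multiplicativity.

*The case where $\Psi(f_0)=0$ for some $0<f_0<1$.* Every $f\ne1$ in the range of $\zeta$ has a power $f^k<f_0$. Then $\Psi(f)^k=\Psi(f_0)\Psi(f^k/f_0)=0$, so $\rho=m$.

*The remaining case.* The map $\log f\mapsto\log\Psi(f)$, for $0<f<1$, extends to an additive function $\Lambda$ on the dense subgroup $\{\log f:f\in\mathcal D,\ f>0\}$ of $C(E,\mathbb R)$. It is nonnegative on strictly positive functions. If $\|u\|_\infty<(\log2)/k$, then $|\Lambda(u)|\le\Lambda(\log 2)/k$. So $\Lambda$ extends to a positive linear functional. Hence there is a unique $\kappa\in M_+(E)$ with
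$$\Psi(f)=\exp\int\log f\,d\kappa\qquad(0<f<1).$$
If $\kappa\neq0$, then $\Psi(0)=\Psi(0)\Psi(\tfrac12)$ forces $\Psi(0)=0$. If $\kappa=0$, then $\rho=\delta_0$, since the characters with $\zeta\ne0$ generate $M$.

So $\rho\mapsto\kappa$ is an equivariant Borel injection on the ergodic measures other than $m$.

For $\eta\in\mathcal J$, take the ergodic decomposition of the law of $\omega+\omega'$, discard the atom at $m$, and push forward by $\rho\mapsto\kappa$. This gives a sub-probability measure $\Pi_\eta$ on $M_+(E)$ that determines $\eta$. By the Stone–Weierstrass theorem, $\Pi_\eta$ is determined by the measures
$$\int b(\kappa(E))\,\kappa^{\otimes n}\,d\Pi_\eta(\kappa)\in M_+(E^n),$$
where $n\ge0$ and $b$ runs through a countable family of nonnegative functions in $C_c([0,\infty))$. These are the maps in (c). ∎

### 4.3. The cocycle

Represent $\mathcal R=(Z,R_t)$ as a special flow over $(Z_0,\mu_0,J)$, with roof bounded above and away from zero. For $z,z'$ on one $J$-orbit, put $c(z',z)=\tilde S_t$, where $t$ is the flow time from $z$ to $z'$. A map $\phi:Z_0\to L$ generates a cocycle $\phi(z',z)$ with $\phi(Jz,z)=\phi(z)$.

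**Lemma 4.3.** There are measurable maps $\phi:Z_0\to L$ and $g:Z_0\to P$ such that
$$\pi\phi(z',z)=g(z')\,c(z',z)\,g(z)^{-1},\tag{3}$$
and such that, for every $\ell\in L$ and every $B$ with $\mu_0(B)>0$, some $n$ satisfies
$$\mu_0\{z\in B:J^nz\in B,\ \phi(J^nz,z)=\ell\}>0.\tag{4}$$

*Proof.* We use standard tower methods for cocycles of hyperfinite relations. The pairs $(\phi,g)$ satisfying (3) form a closed subset $\mathcal X$ of the Polish space $L^0(Z_0,L)\times L^0(Z_0,P)$.

*Step 1: $\mathcal X$ is nonempty.* Take sets $Z_0=B_0\supset B_1\supset\cdots$ of positive measure with $\mu_0(B_n)\to0$. Let $\beta_nz=J^{-k}z$, where $k\ge0$ is least with $J^{-k}z\in B_n$. For $y\in B_{n-1}$, choose $k_n(y)\in\mathbb Z$ measurably so that
$$g_n(y)=\tau^{k_n(y)}c(y,\beta_ny)^{-1}$$
lies within $2^{-n}$ of $I$. Put $g(z)=\prod_{n\ge1}g_n(\beta_{n-1}z)$.

The $N$-th partial product is a power of $\tau$ times $c(z,\beta_Nz)^{-1}$. Also $\beta_NJz=\beta_Nz$ for all large $N$. So $g(Jz)c(Jz,z)g(z)^{-1}=\tau^{k(z)}$ for an integer $k(z)$. Take $\phi(z)=\sigma^{k(z)}$.

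*Step 2: returns.* Let $(\phi,g)\in\mathcal X$, $p\in P$, $\varepsilon>0$ and $\mu_0(B)>0$. We claim that, for arbitrarily large $n$, a set of $z\in B$ of positive measure satisfies
$$J^nz\in B,\qquad d(\pi\phi(J^nz,z),p)<\varepsilon .$$
Shrink $B$ so that $g$ is nearly constant on it, and choose $s$ with $\tilde S_s$ near $p$. By mixing, a thin flow box over $B$ meets its image under $R_{s+q_k}$ in positive measure for all large $k$. The claim follows from (3).

*Step 3: dense open sets.* Fix $A\subset Z_0$ of positive measure and $\ell\in L$. Let $\mathcal O(A,\ell)\subset\mathcal X$ consist of the pairs for which there is a measurable injection $\gamma:A'\to A$, moving points along their orbits, with
$$A'\subset A,\qquad \mu_0(A')>\tfrac12\mu_0(A),\qquad \phi(\gamma z,z)=\ell .$$
This set is open. We show that it is dense.

Fix $(\phi,g)$ and $\varepsilon>0$. Take the Kakutani skyscraper over a set $B$ with $0<\mu_0(B)<\varepsilon$. Split $B$ into countably many sets $B'$ on each of which the following are constant: the height $N$, the set of $i<N$ with $J^iy\in A$, and the elements $b_i=\phi(J^iy,y)$ for $i<N$.

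For each $B'$, amenability gives a finite set $F\subset L$ containing the identity $e$ such that, for every $i<N$, more than two thirds of the $f\in F$ satisfy $b_i^{-1}\ell b_if\in F$.

We can write $B'=\bigsqcup_{f\in F}\gamma_fB''$ modulo null sets, where the $\gamma_f$ are injections along orbits, $\gamma_e$ is the identity, and
$$d(\pi\phi(\gamma_fz,z),\pi f)<\varepsilon\qquad(z\in B'').$$
Indeed, inside any subset of $B'$ of positive measure, apply Step 2 successively for each $f\neq e$, with distinct return times, and then shrink to make the images disjoint. Exhaustion gives the partition.

Define
$$u(\gamma_fz)=f\,\phi(\gamma_fz,z)^{-1},\qquad v(J^iy)=b_i\,u(y)\,b_i^{-1}\quad(y\in B',\ 0\le i<N),$$
$$\phi'(z',z)=v(z')\phi(z',z)v(z)^{-1},\qquad g'=\pi(v)\,g .$$
Then $(\phi',g')\in\mathcal X$ and $d(g',g)<\varepsilon$. Also $\phi'=\phi$ outside $J^{-1}B$, and $\phi'(\gamma_fz,z)=f$.

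On levels contained in $A$, send $J^i\gamma_fz$ to $J^i\gamma_{f'}z$ whenever $f'=b_i^{-1}\ell b_if$ belongs to $F$. This is an injection defined on at least two thirds of $A$. Its $\phi'$-value is $b_if'f^{-1}b_i^{-1}=\ell$. So $(\phi',g')\in\mathcal O(A,\ell)$.

*Step 4.* By Baire's theorem, some pair lies in $\mathcal O(A,\ell)$ for all $\ell$ and all $A$ in a countable dense family. Given $B$, choose such an $A$ with $\mu_0(A\setminus B)<\mu_0(A)/4$. Then (4) follows. ∎

Let $\phi_t(z)$ be the value of the cocycle from the base point of $z\in Z$ to the base point of $R_tz$. Extend $g$ by $g(z_0,s)=g(z_0)\tilde S_{-s}$. Then (3) becomes
$$g(R_tz)\,\tilde S_t=\pi(\phi_t(z))\,g(z).\tag{5}$$
The flow of Theorem D is
$$T_t(z,\omega)=(R_tz,\phi_t(z)\omega)\qquad\text{on }X=Z\times\Omega .$$

### 4.4. Equivariant maps

Let $L$ act by homeomorphisms on a separable metric space $Q$, and let $(W,W_t)$ be a flow. Call a measurable map $a:Z\times W\to Q$ *equivariant* if, for every $t$,
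$$a(R_tz,W_tw)=\phi_t(z)a(z,w)\quad\text{almost everywhere.}$$

**Lemma 4.4.**

(a) An equivariant map $Z\to Q$ takes $L$-fixed values.

(b) If $Q$ is compact, an equivariant map $Z\times W\to Q$ takes $L_0$-fixed values.

(c) If $W_1$ is ergodic, an equivariant map from $Z\times W$ to the couplings of $m$ with itself does not depend on $w$.

*Proof.* (a) The map is constant between crossings, so it descends to $Z_0$. Suppose that $\ell$ moves a point of its essential range. That point has a neighbourhood $O$ with $\ell O\cap O=\emptyset$. This contradicts (4) for $B=a^{-1}O$.

(b) Give $L^0(W,Q)$ the $L^1$ metric. The flow acts on it by isometries. The group $L$ acts by uniformly continuous maps that commute with the flow. So $L$ acts by homeomorphisms on the metric space of closures of flow orbits.

Apply (a) to the orbit closure of $\mathbf a=a(z,\cdot)$. For almost every $z$ and all $\ell,\ell'\in L$, we can then write
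$$\ell\mathbf a=\lim\mathbf a\circ W_{s_n},\qquad \ell'\mathbf a=\lim\mathbf a\circ W_{t_n}.$$
Hence $\ell\ell'\mathbf a=\lim\mathbf a\circ W_{s_n+t_n}=\ell'\ell\mathbf a$. So $[L,L]=L_0$ fixes $\mathbf a$.

(c) By (b) and Proposition 4.2(c), it suffices to treat an equivariant map $\theta:Z\times W\to M_+(E^n)$. Its total mass is invariant, hence constant, so we may assume that the mass is $1$.

Sample $(z,w)$, and then $(p_1,\dots,p_n)$ with law $\theta(z,w)$. The conditional law of $p_i$ given $z$ is equivariant. By (a) it is $\tau$-invariant, so it equals $\tilde\nu$. Therefore $\tilde y_i=g(z)^{-1}p_i$ is defined almost surely and has law $\tilde\nu$.

By (5), the law of $(z,w,\tilde y_1,\dots,\tilde y_n)$ is a joining of the flow $R_t\times W_t$ with $n$ copies of $(\tilde S_t)$. Write $\tilde y_i=(y_i,s_i)$, and decompose this joining under the time-one map.

In almost every component, the $s_i$ are constant and the $y_i$ form an ergodic self-joining of $S$. The pair $(z,w)$ keeps its law, because $R_1\times W_1$ is ergodic. By Lemma 4.1, $(z,w)$ is independent of $(\tilde y_i)_i$ in almost every component, and therefore in the whole joining. So the conditional law of $(p_i)_i=(g(z)\tilde y_i)_i$ given $(z,w)$ depends only on $z$. ∎

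**Transfer to automorphisms.** Let $t>0$ be irrational, and let $V$ be a weakly mixing automorphism. Parts (b) and (c) also hold for maps satisfying
$$a(R_tz,Vv)=\phi_t(z)\,a(z,v).\tag{6}$$
Indeed, let $W$ be the suspension of $V$ with constant roof $t$. Its eigenfrequencies are $t^{-1}\mathbb Z$, so $W_1$ is ergodic. Apply the lemma to the equivariant map
$$(z,(v,s))\mapsto\phi_s(R_{-s}z)\,a(R_{-s}z,v).$$

### 4.5. End of the proof

JP is unchanged by taking inverses, so we consider only $t>0$.

**$\mathcal T$ is weakly mixing.** Let $F$ be bounded with $F\circ T_t=e^{ist}F$, and let $W_tw=e^{ist}w$ on the unit circle. The map $(z,w)\mapsto\bar wF(z,\cdot)$ is equivariant into a weakly compact ball of $L^2(m)$. By Lemma 4.4(b) and Proposition 4.2(a), $F$ depends only on $z$. Since $\mathcal R$ is mixing, $F$ is constant.

**$T_t$ is JP for irrational $t$.** Take an ergodic joining of $T_t$ with $V_1\times V_2$, where both $V_i$ are weakly mixing. Since $R_t$ is JP, we may assume that $v_2$ is independent of $(z,v_1)$.

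Form the relative square over $(z,v_1)$, with new coordinates $\omega'$ and $v_2'$. Then $z,v_2,v_2'$ are independent. The conditional law of $(\omega,\omega')$ given $(z,v_2,v_2')$ satisfies (6) with $V=V_2\times V_2$.

By Lemma 4.4(b), the marginals of this conditional law are $L_0$-invariant. They average to the ergodic measure $m$, so they equal $m$. By Lemma 4.4(c), the conditional law does not depend on $(v_2,v_2')$. So, for bounded real functions $f$ and $u$ with $\int u=0$,
$$\big\|\mathbb E\big(f(\omega)u(v_2)\,\big|\,z,v_1\big)\big\|^2=\mathbb E\big(f(\omega)f(\omega')u(v_2)u(v_2')\big)=0 .$$
Hence $v_2$ is independent of $(z,\omega,v_1)$, as required.

**$\mathcal T$ is JP.** This is the argument of [KP, Proposition 3.5]. Fix an irrational $t$. An ergodic joining of $\mathcal T$ with a product of two weakly mixing flows is an average of flow translates of one ergodic joining of the time-$t$ maps. The same coordinate is independent of the rest in all these translates, hence in their average.

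**$T_t$ is not JP for $t=k/q$ with $k,q\in\mathbb N$.** By (5) and Proposition 4.2(b), for almost every $s\in[0,1)$ the map
$$a(z,y)=\eta_{g(z)(y,s)}$$
satisfies $a(R_1z,Sy)=\phi_1(z)a(z,y)$ and is not a function of $z$ alone. Fix such an $s$.

On $Y^q$ put $V(y_0,\dots,y_{q-1})=(S^ky_{q-1},y_0,\dots,y_{q-2})$. This map is weakly mixing, since $V^q=(S^k)^{\times q}$. Define
$$a'(z,\mathbf y)=\frac1q\sum_{j=0}^{q-1}\phi_{jt}(R_{-jt}z)\,a(R_{-jt}z,y_j).$$
By the cocycle identity, $a'$ satisfies (6). It depends nontrivially on $y_0$.

Sample $z$ and $\mathbf y$ independently, and then $(\omega,\omega')$ with law $a'(z,\mathbf y)$. Both marginals of $a'$ equal $m$. So we obtain a joining of $T_t$, in the coordinates $(z,\omega)$, with the product $T_t\times V$, in the coordinates $((z,\omega'),\mathbf y)$.

The two copies of $X$ share $z$, so they are not independent in any ergodic component. If $T_t$ were JP, then $\mathbf y$ would be independent of $(z,\omega,\omega')$ in almost every component, and hence in the whole joining. Then $a'$ would not depend on $\mathbf y$, a contradiction. ∎

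## References

[AL] T. Austin, M. Lemańczyk, *Relatively finite measure-preserving extensions and lifting multipliers by Rokhlin cocycles*, arXiv:0905.3111.

[DM] A. Dudko, K. Medynets, *On characters of inductive limits of symmetric groups*, J. Funct. Anal. 264 (2013).

[EHS] E. Effros, D. Handelman, C.-L. Shen, *Dimension groups and their affine representations*, Amer. J. Math. 102 (1980).

[Fu] H. Furstenberg, *Ergodic behavior of diagonal measures and a theorem of Szemerédi on arithmetic progressions*, J. Analyse Math. 31 (1977).

[Ho] B. Host, *Mixing of all orders and pairwise independent joinings of systems with singular spectrum*, Israel J. Math. 76 (1991).

[IT] T. Ibarlucía, T. Tsankov, *A model-theoretic approach to rigidity of strongly ergodic, distal actions*, arXiv:1808.00341.

[JR1] A. del Junco, D. Rudolph, *On ergodic actions whose self-joinings are graphs*, Ergodic Theory Dynam. Systems 7 (1987).

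[JR2] A. del Junco, D. Rudolph, *A rank-one, rigid, simple, prime map*, Ergodic Theory Dynam. Systems 7 (1987).

[Ki] J. King, *The commutant is the weak closure of the powers, for rank-1 transformations*, Ergodic Theory Dynam. Systems 6 (1986).

[KP] J. Kułaga-Przymus, *On embeddability of automorphisms into measurable flows from the point of view of self-joining properties*, Fund. Math. 230 (2015). Numbering follows the extended version, arXiv:1304.2893.

[Kr] W. Krieger, *On a dimension for a class of homeomorphism groups*, Math. Ann. 252 (1980).

[LP] M. Lemańczyk, F. Parreau, *Rokhlin extensions and lifting disjointness*, Ergodic Theory Dynam. Systems 23 (2003).

[LPR] M. Lemańczyk, F. Parreau, E. Roy, *Joining primeness and disjointness from infinitely divisible systems*, arXiv:0910.5492.

[Ra] M. Ratner, *Horocycle flows, joinings and rigidity of products*, Ann. of Math. 118 (1983).

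[RT] V. V. Ryzhikov, J.-P. Thouvenot, *Disjointness, divisibility, and quasi-simplicity of measure-preserving actions*, Funct. Anal. Appl. 40 (2006).

[Zi] R. Zimmer, *Extensions of ergodic group actions* and *Ergodic actions with generalized discrete spectrum*, Illinois J. Math. 20 (1976).
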